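\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CS}{\mathcal S}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[Rigidity of Diophantine actions by isometries]{A short proof of rigidity for Diophantine group actions by isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stolovitch and Zhao proved that a small smooth (resp.\ analytic) perturbation of a Diophantine action by isometries is smoothly (resp.\ analytically) conjugate to it once it is almost conjugate to it. We give a short proof. In place of a KAM scheme, we write the conjugacy as a limit of explicit random walk averages, whose $C^R$ norms grow polynomially with an exponent independent of $R$. The argument gives more: any $C^1$ conjugacy suffices, and the perturbation need not be small. One further page recovers their second theorem, on actions with vanishing first cohomology.
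\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(M,g)$ be a smooth (that is, $C^\infty$) or real analytic Riemannian manifold of dimension $n$, compact, connected and without boundary. Let a finitely generated group $G$ act on $M$ in two ways: by isometries $\pi_w$ and by diffeomorphisms $f_w$, $w\in G$. A \emph{conjugacy} is a diffeomorphism $h$ with $f_w\circ h=h\circ\pi_w$ for all $w$. We ask when there is a conjugacy as regular as $f$.

The model is a Diophantine rotation of the circle. There the perturbative theory goes back to Arnold \cite{Arn} and, for commuting maps, to Moser \cite{Mos}. The global theory is due to Herman \cite{Her}, Yoccoz \cite{Yoc} and Fayad--Khanin \cite{FK}. Perturbative results in higher dimension include those of Karaliolios \cite{Kar} on tori, DeWitt \cite{DeW} on isotropic manifolds, and Fisher--Margulis \cite{FM} for groups with property (T). Stolovitch and Zhao \cite{SZ} treated all Diophantine actions by isometries. They use a KAM scheme with a possibly infinite-dimensional space of obstructions and, in the analytic case, Boutet de Monvel's description of the Hardy spaces of Grauert tubes.

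We derive their results from the following global statement, which has a more elementary proof. To our knowledge it is new for $n\geq2$.

\begin{thm}\label{thm-global}
Let $\pi$ be a $d_0$-Diophantine action by isometries of a smooth (resp.\ analytic) manifold $M$. Every smooth (resp.\ analytic) action that is $C^1$ conjugate to $\pi$ is smoothly (resp.\ analytically) conjugate to $\pi$.
\end{thm}

\subsection{Diophantine conditions for an action by isometries}

The definitions in this section are those of \cite{SZ}. Fix a generating set $\CS$ of $G$ with $k$ elements, and write $|w|$ for the word length. Let $\lambda_j$ be the distinct eigenvalues of $|\Delta|^{1/2}$, where $\Delta$ is the Hodge Laplacian on vector fields, and let $E_{\lambda_j}$ be the eigenspaces. Isometries act unitarily on $L^2(M,TM)$ by push-forward and preserve each $E_{\lambda_j}$. Put
$$d_0v=(v-(\pi_\gamma)_*v)_{\gamma\in\CS},\qquad v\in L^2(M,TM).$$

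\begin{defi}\label{def-dio}
The action $\pi$ is {\bf $d_0$-Diophantine} if there are $\sigma>0$ and $\tau\geq0$ such that, for every $j$, the non-zero eigenvalues of $d_0d_0^*$ on $E_{\lambda_j}^k$ are at least $\sigma(1+\lambda_j)^{-\tau}$.
\end{defi}

These are also the non-zero eigenvalues of $d_0^*d_0$ on $E_{\lambda_j}$. We may and do assume $\tau\geq1$. The simultaneous Diophantine condition of Dolgopyat \cite{Dol} gives $\|d_0v\|_{L^2}\geq\sigma\lambda_j^{-\tau}\|v\|_{L^2}$ on $E_{\lambda_j}$ for $\lambda_j\neq0$, so it implies the condition above, with other constants. Thus Theorem \ref{thm-global} contains \cite[Theorem 1.1]{SZ}, with $R=1$.

\subsection{Almost conjugacy and rigidity}

For a vector field $y$, let $\Exp\{y\}$ be the map $x\mapsto\Exp_x(y(x))$.

\begin{defi}
Let $0<\zeta<1$. The action $f$ is {\bf $\zeta$-$C^R$ almost conjugate} to $\pi$ if for each $\eps>0$ there are vector fields $y^\eps$ and $z^\eps_\gamma$, $\gamma\in\CS$, with $\|y^\eps\|_{C^0}<\zeta$, $\|y^\eps\|_{C^R}<\zeta^{-1}$, $\|z^\eps_\gamma\|_{C^0}<\eps$ and
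\begin{equation}\label{almost}
f_\gamma\circ\Exp\{y^\eps\}=\Exp\{y^\eps\}\circ\Exp\{z^\eps_\gamma\}\circ\pi_\gamma .
\end{equation}
\end{defi}

\begin{thm}\label{thm-main}
There is $\zeta_0>0$, depending only on $(M,g)$, with the following property. Let $\pi$ be $d_0$-Diophantine, and let $f$ be a smooth (resp.\ analytic) action that is $\zeta$-$C^3$ almost conjugate to $\pi$ for some $\zeta\leq\zeta_0$. Then $\Exp\{W\}$ is a conjugacy for some smooth (resp.\ analytic) vector field $W$.
\end{thm}

The main theorem of Stolovitch and Zhao \cite[Theorem 1.11]{SZ} is the case where $f_\gamma=\Exp\{P_0(\gamma)\}\circ\pi_\gamma$ with $P_0$ small and $\zeta=\|P_0\|_{C^0}^{3/4}$. Their order of differentiability $\widehat R=20(\tau+n+1)$ is replaced here by $3$.

\subsection{First cohomology and rigidity}

Suppose that $G$ is presented by $\CS$ and a finite set of relations. A tuple $u=(u_\gamma)_{\gamma\in\CS}$ of vector fields extends to the free group on $\CS$ by the rule $u_{ww'}=u_w+(\pi_w)_*u_{w'}$. Let $d_1u$ be the list of its values on the relations. Then $d_1d_0=0$, and one sets
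$$H^1(G,L^2(M,TM))=\Ker d_1/\IM d_0,\qquad \square=d_0d_0^*+d_1^*d_1 .$$
The action is {\bf $\square$-Diophantine} if Definition \ref{def-dio} holds with $\square$ in place of $d_0d_0^*$. It is then $d_0$-Diophantine, because the two operators agree on $\IM d_0$. The next statement contains \cite[Theorem 1.13]{SZ}. For the smooth case see also Fisher \cite{Fis}.

\begin{thm}\label{thm-coh}
Let $\pi$ be $\square$-Diophantine with $H^1(G,L^2(M,TM))=0$. There is $R$ such that every smooth (resp.\ analytic) action whose generators are sufficiently $C^R$-close to those of $\pi$ is smoothly (resp.\ analytically) conjugate to $\pi$.
\end{thm}

\subsection{Idea of proof}

Let $\Phi_L$ be the average of $\pi_w^{-1}\circ f_w$ over a random word $w$ of length at most $L$. Such averages come from Bochner \cite{Boc}, Palais \cite{Pal} and Grove--Karcher \cite{GK} for compact groups, and from Herman \cite{Her} for rotations. Averaging operators are also central in \cite{FM}. If $h$ is a suitably normalized $C^1$ conjugacy, the Diophantine condition shows that $\Phi_L\to h^{-1}$ uniformly, at a polynomial rate.

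\subsubsection{Smooth rigidity}
The key point is that $\|f_w\|_{C^R}\leq C_R(1+|w|)^\beta$ with $\beta$ \emph{independent of $R$}. Indeed, $f$ preserves the continuous metric $h_*g$. In this metric, doubling the length of a long word multiplies the bound on its $R$-th derivative by a constant independent of $R$. Interpolation then shows that the averages converge in $C^\infty$. Playing the growth of derivatives of iterates against a $C^0$ decay is a classical device on the circle \cite{Her,Yoc,FK}. The doubling estimate makes it available in every dimension. No cohomological equation is solved, so there is no obstruction to estimate and no almost conjugacy to carry along an iteration.

\subsubsection{Analytic rigidity}
We show that the same maps $\Phi_L^{-1}$, along a sequence of values of $L$, are holomorphic and bounded on a fixed complex neighborhood of $M$. Passing from $L$ to $L^2$ costs a fraction of the width, and these fractions are summable. The idea of interpolating between a very small real error and a crude complex bound is taken from \cite[Section 7]{SZ}. Here it needs only the three lines theorem.

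\subsection{Plan of the paper}
Section \ref{sec-geom} fixes the setting and Section \ref{sec-av} introduces the averages. Theorems \ref{thm-global} and \ref{thm-main} are proved in Section \ref{sec-smooth} in the smooth case, and in Sections \ref{sec-tube} and \ref{sec-an} in the analytic case. Section \ref{sec-coh} serves only for Theorem \ref{thm-coh}. The appendix states the standard inequalities that we use. No result of \cite{SZ} is used.

\section{Maps and vector fields on a compact Riemannian manifold}\label{sec-geom}

Let $K$ be the closure of $\pi(G)$ in the compact group of isometries of $M$, and $d\kappa$ its Haar probability measure. We use an equivariant embedding, as in \cite{Mst}. Finite sums of eigenfunctions of the scalar Laplacian are dense in $C^\infty(M)$, and embeddings form a $C^1$-open set. Hence an orthonormal basis of the sum of sufficiently many eigenspaces embeds $M$ in some $\R^N$. By elliptic regularity the embedding is analytic if $(M,g)$ is. From now on $M\subset\R^N$, and \emph{each isometry is the restriction of an orthogonal matrix}.

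Self-maps of $M$ and vector fields are regarded as maps $M\to\R^N$, which defines their $C^R$ norms. The Laplacian and the $L^2$ norm remain those of $g$. Recall that a self-map of $M$ that is $C^1$-close to $\id$ is a diffeomorphism.

Let $p$ be the nearest point projection from a small tubular neighborhood onto $M$. It is smooth (resp.\ analytic) and commutes with $K$. For $x\in M$, $Dp(x)$ is the orthogonal projection onto $T_xM$. For $u:M\to\R^N$ and $\kappa\in K$ put
$$u^\top(x)=Dp(x)u(x),\qquad \kappa_*u=\kappa\circ u\circ\kappa^{-1}.$$
These two operations commute, and on vector fields $\kappa_*$ is the push-forward. If $u$ is $C^0$-small, then $p\circ(\id+u)=\id$ if and only if $u^\top=0$. Applying this to $u-u^\top$ gives
\begin{equation}\label{tangent}
\|p\circ(\id+u)-\id\|_{C^0}\lesssim\|u^\top\|_{C^0}.
\end{equation}

Let $\Pi_\lambda$ be the orthogonal projection onto $\bigoplus_{\lambda_j\leq\lambda}E_{\lambda_j}$, and $\Pi_\lambda^\perp=\id-\Pi_\lambda$. By \eqref{sobolev}, a $C^R$ vector field satisfies
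\begin{equation}\label{tail}
\|\Pi^\perp_\lambda u\|_{L^2}\lesssim_R\lambda^{-R}\|u\|_{C^R}.
\end{equation}

Up to the end of Section \ref{sec-norm}, the constants $c,C>0$ and those implied by $\lesssim$ and $O(\cdot)$ depend only on $(M,g)$ and on any subscript. From there to Section \ref{sec-an} they may also depend on $\pi$, $f$ and $h$, but never on a word, a length $L$ or a variable radius.

\section{Averaging along the group action}\label{sec-av}

\subsection{Normalized conjugacies}\label{sec-norm}

A conjugacy can be composed with any diffeomorphism commuting with $K$, and these need not be smooth. We remove this freedom first. Call a conjugacy $h$ \emph{normalized} if the vector field $(h-\id)^\top$ is orthogonal to $\Ker d_0$.

\begin{lemma}\label{lem-norm}
If a conjugacy $h$ is sufficiently $C^1$-close to $\id$, there is a normalized conjugacy $\tilde h$ with $\|\tilde h-\id\|_{C^1}\lesssim\|h-\id\|_{C^1}$.
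\end{lemma}

\begin{proof}
Let $b=\int_K\kappa_*h\,d\kappa$ and $\chi=p\circ b$. Then $\chi$ commutes with $K$ and $\|\chi-\id\|_{C^1}\lesssim\|h-\id\|_{C^1}$. So $\tilde h=h\circ\chi^{-1}$ is a conjugacy with the stated bound. Its $K$-average is $b\circ\chi^{-1}$, and $p\circ b\circ\chi^{-1}=\id$. Hence
$$\int_K\kappa_*(\tilde h-\id)^\top d\kappa=(b\circ\chi^{-1}-\id)^\top=0 .$$
Averaging over $K$ is the orthogonal projection onto the $K$-invariant vector fields, and these form $\Ker d_0$.
\end{proof}

Everything rests on the following regularity statement.

\begin{thm}\label{thm-reg}
There is $\eps_*>0$, depending only on $(M,g)$, such that if $\pi$ is $d_0$-Diophantine and $f$ is smooth (resp.\ analytic), then every normalized $C^1$ conjugacy $h$ with $\|h-\id\|_{C^1}\leq\eps_*$ is smooth (resp.\ analytic).
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-global} from Theorem \ref{thm-reg}]
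Let $h$ be a $C^1$ conjugacy. By the Weierstrass theorem, $h$ is a $C^1$ limit of diffeomorphisms $\phi=p\circ Q|_M$ with $Q$ polynomial. Replace $f_w$ by $\phi^{-1}\circ f_w\circ\phi$ and $h$ by $\phi^{-1}\circ h$. Then $h$ is as $C^1$-close to $\id$ as we wish, so Lemma \ref{lem-norm} and Theorem \ref{thm-reg} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} from Theorem \ref{thm-reg}]
We use compactness, as in \cite[Remark 1.10]{SZ}. The fields $y^\eps$ are bounded in $C^3$, and $\|y^\eps\|_{C^1}\lesssim\zeta^{2/3}\zeta^{-1/3}$ by \eqref{interpol}. Along a sequence $\eps\to0$ they converge in $C^1$ to a field $y$. By \eqref{almost}, $h=\Exp\{y\}$ is a conjugacy, and $\|h-\id\|_{C^1}\lesssim\zeta^{1/3}$. For small $\zeta$, Lemma \ref{lem-norm} and Theorem \ref{thm-reg} give a smooth (resp.\ analytic) conjugacy $\tilde h$ close to $\id$. Take $W(x)=\Exp_x^{-1}(\tilde h(x))$.
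\end{proof}

\subsection{Random walk averages}

Until the end of Section \ref{sec-an}, $\pi$, $f$ and $h$ are as in Theorem \ref{thm-reg}, and $v=(h-\id)^\top$. Let $\mu_L$ be the $L$-th convolution power of the probability measure
$\frac12\delta_e+\frac1{4k}\sum_{\gamma\in\CS}(\delta_\gamma+\delta_{\gamma^{-1}})$ on $G$. It is carried by $\{|w|\leq L\}$. Define
\begin{equation}\label{Phi}
\Phi_L=p\circ\sum_w\mu_L(w)\,\pi_w^{-1}\circ f_w .
\end{equation}
With $a=1/(2\tau)$ and $c_0=\sigma/(2^{\tau+2}k)$, put
\begin{equation}\label{eta}
\eta(L)=\Big(e^{-c_0\sqrt L}+\|\Pi^\perp_{L^a}v\|_{L^2}\Big)^{\frac2{n+2}} .
\end{equation}
This function is positive and decreasing. By \eqref{tail}, with $\alpha=2a/(n+2)$,
\begin{equation}\label{rate}
\eta(L)\lesssim_R L^{-\alpha R}\qquad\text{if } h\in C^R .
\end{equation}

\begin{lemma}\label{lem-av}
Each $\Phi_L$ is a smooth (resp.\ analytic) diffeomorphism with $\|\Phi_L-\id\|_{C^1}\leq C\eps_*$, where $C$ depends only on $(M,g)$. Moreover
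$$\|\Phi_L-h^{-1}\|_{C^0}\lesssim\eta(L).$$
\end{lemma}

\begin{proof}
Since $f_w=h\circ\pi_w\circ h^{-1}$, the sum in \eqref{Phi} equals $b_L\circ h^{-1}$, where $b_L=\sum_w\mu_L(w)(\pi_w^{-1})_*h$. As $\|b_L-\id\|_{C^1}\leq C\eps_*$, the first assertion follows.

We have $(b_L-\id)^\top=T^Lv$, where
$$T=\sum_w\mu_1(w)(\pi_w^{-1})_*=\id-\frac1{4k}d_0^*d_0,\qquad 0\leq T\leq\id .$$
If $\lambda_j\leq L^a$, the Diophantine condition gives $T\leq1-c_0/\sqrt L$ on $E_{\lambda_j}\cap(\Ker d_0)^\perp$. Since $v\perp\Ker d_0$,
$$\|T^Lv\|_{L^2}\leq e^{-c_0\sqrt L}\|v\|_{L^2}+\|\Pi^\perp_{L^a}v\|_{L^2}.$$
The fields $u=T^Lv$ are bounded in $C^1$. So $|u|\geq\frac12\|u\|_{C^0}$ on a ball of radius $c\|u\|_{C^0}$, whence $\|u\|_{C^0}^{n+2}\lesssim\|u\|_{L^2}^2$. By \eqref{tangent},
\[
\|\Phi_L-h^{-1}\|_{C^0}=\|p\circ b_L-\id\|_{C^0}\lesssim\|T^Lv\|_{C^0}\lesssim\eta(L).\qedhere
\]
\end{proof}

\section{Smooth rigidity}\label{sec-smooth}

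\subsection{Growth of derivatives of words}

The map $\kappa\mapsto h\circ\kappa\circ h^{-1}$ is continuous from $K$ to $C^1(M,\R^N)$. So the family $\{f_w\}_{w\in G}$ is relatively compact in $C^1$, and
$$\Lambda:=\sup_{w\in G,\ x\in M}|D(f_w\circ p)(x)|\in[1,\infty).$$

\begin{prop}\label{prop-growth}
Let $\beta=\log_2(2+\Lambda)$. For every $R\geq2$ and $w\in G$,
$$\|f_w\|_{C^R}\lesssim_R(1+|w|)^\beta .$$
\end{prop}

\begin{proof}
The continuous metric $g'=h_*g$ is invariant under every $f_w$. Let $\nabla$ be the Levi-Civita connection of the smooth metric $g$. For $u:M\to\R^N$, let $[u]$ be the supremum of $|\nabla^Ru(\xi_1,\dots,\xi_R)|$ over all $g'$-unit vectors $\xi_i$. By \eqref{interpol}, the norm $\|u\|_{C^0}+[u]$ is equivalent to $\|u\|_{C^R}$. Put
$$A_m=\max_{|w|\leq2^m}[f_w].$$
We must show that $A_m\lesssim_R(2+\Lambda)^m$. The sequence is non-decreasing, so we may assume that $A_m\to\infty$.

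We first claim that, uniformly in $|w|\leq2^m$,
\begin{equation}\label{littleo}
\|f_w\|_{C^j}=o\Big(A_m^{\frac{j-1}{R-1}}\Big)\quad\text{as }m\to\infty,\qquad 1<j<R .
\end{equation}
Given $\eps>0$, choose a finite subset of $\{f_w\}_{w\in G}$ that is $\eps$-dense in the $C^1$ norm. Apply \eqref{interpol}, between $C^1$ and $C^R$, to the difference of $f_w$ and a nearest element of this subset. This gives
$$\|f_w\|_{C^j}\leq C_R\,\eps^{\frac{R-j}{R-1}}(A_m+C_{R,\eps})^{\frac{j-1}{R-1}}+C_{R,\eps},$$
and \eqref{littleo} follows because $\eps$ is arbitrary.

Now let $\phi=f_w$ and $\psi=f_{w'}$ with $|w|,|w'|\leq2^m$, and put $F=\phi\circ p$. The chain rule reads
\begin{equation}\label{chain}
\nabla^R(\phi\circ\psi)=\sum(D^jF\circ\psi)(\nabla^{i_1}\psi,\dots,\nabla^{i_j}\psi).
\end{equation}
The sum runs over the partitions of the $R$ arguments into $j$ blocks, $1\leq j\leq R$, of sizes $i_1+\dots+i_j=R$. We evaluate on $g'$-unit vectors and distinguish three cases.
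\begin{itemize}
\item The term $j=1$ is at most $\Lambda A_m$.
\item A term with $1<j<R$ is at most $C_R\|\phi\|_{C^j}\prod_l\|\psi\|_{C^{i_l}}$. The $C^1$ norms are bounded and $(j-1)+\sum_l(i_l-1)=R-1$, so this is $o(A_m)$ by \eqref{littleo}.
\item In the term $j=R$, the form $D^RF$ is evaluated on the vectors $D\psi\,\xi_i$, \emph{which are again $g'$-unit vectors}. On tangent vectors, $D^RF$ differs from $\nabla^R\phi$ by at most $C_R\|\phi\|_{C^{R-1}}=o(A_m)$, as one sees from \eqref{chain} with $\psi=\id$. So this term is at most $A_m+o(A_m)$.
\end{itemize}
Every element of length at most $2^{m+1}$ is such a product $ww'$. Therefore
$$A_{m+1}\leq(1+\Lambda+o(1))A_m\leq(2+\Lambda)A_m$$
for all large $m$.
\end{proof}

\subsection{Convergence in $C^\infty$}

\begin{proof}[Proof of Theorem \ref{thm-reg}, smooth case]
Proposition \ref{prop-growth} and \eqref{tame} give $\|\Phi_L\|_{C^R}\lesssim_RL^\beta$. Lemma \ref{lem-av} and \eqref{rate} give $\|\Phi_{2L}-\Phi_L\|_{C^0}\lesssim L^{-\alpha}$. Fix $q\geq1$. By \eqref{interpol},
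$$\|\Phi_{2L}-\Phi_L\|_{C^q}\lesssim_RL^{-\alpha(1-\frac qR)+\beta\frac qR}\leq L^{-\alpha/2}$$
if $R$ is chosen large enough. So $\Phi_{2^m}$ converges in every $C^q$. Its limit $h^{-1}$ is therefore smooth, and so is $h$.
\end{proof}

\section{Grauert tubes}\label{sec-tube}

Let $(M,g)$ be analytic. Then $M$ is the set of real points of an $n$-dimensional complex submanifold $\tilde M$ of a neighborhood of $M$ in $\C^N$, and $p$ and $\Exp$ extend holomorphically. By the inverse function theorem, $(x,\xi)\mapsto\Exp_x(i\xi)$ is a diffeomorphism from a neighborhood of the zero section of $TM$ onto a neighborhood of $M$ in $\tilde M$. The image $M_r$ of $\{|\xi|_g<r\}$ is the \emph{Grauert tube} of radius $r$; see \cite{GS,LS}.

Fix a small $r_*$. On $M_{r_*}$ the function $\rho(\Exp_x(i\xi))=|\xi|_g$ is $K$-invariant, Lipschitz for the distance of $\C^N$, and comparable to the distance to $M$. Fix $\eps_1>0$ such that $p$ maps the $3\eps_1$-neighborhood of $M$ in $\C^N$ holomorphically into $M_{r_*}$. Fix $r_1\leq r_*/2$ such that $M_{r_1}$ lies within $\eps_1$ of $M$. We write $|u|_r=\sup_{M_r}|u|$ and $|u|_0=\sup_M|u|$.

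\begin{lemma}\label{lem-tube}
There is $c>0$ such that the following holds for $0<\delta<r\leq r_1$.
\begin{enumerate}
\item[(i)] If $u$ is bounded and holomorphic on $M_r$, then $|u|_{r-\delta}\leq|u|_0^{\delta/r}|u|_r^{1-\delta/r}$.
\item[(ii)] Let a diffeomorphism $\psi$ of $M$ extend to a holomorphic map $M_r\to M_{r_*}$ with $|\psi-\id|_r\leq c\delta$. Then $\psi^{-1}$ extends to a holomorphic map $M_{r-\delta}\to M_r$, and $|\psi^{-1}-\id|_{r-\delta}\leq|\psi-\id|_r$.
\item[(iii)] If a vector field $u$ extends holomorphically to $M_r$, then $\|\Pi_\lambda^\perp u\|_{L^2}\lesssim e^{-cr\lambda}|u|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A unit speed geodesic $x(s)$ extends holomorphically to the strip $|t|<r$ by $x(s+it)=\Exp_{x(s)}(it\dot x(s))$. These strips fill $M_r$, and $\rho=|t|$ on them. Apply Hadamard's three lines theorem on $0\leq t<r$.

(ii) Let $z\in M_{r-\delta}$ and work in a chart of a fixed finite atlas. If $c$ is small, Cauchy's estimate makes $y\mapsto z+y-\psi(y)$ a contraction of a ball around $z$ of radius comparable to $\delta$. Its fixed point depends holomorphically on $z$. It is the only preimage of $z$, since every preimage lies within $|\psi-\id|_r$ of $z$.

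(iii) The operator $\Delta$ has order two and analytic coefficients. Applying Cauchy's estimate $j$ times, with a loss of radius $r/(2j)$ each time, we get
$$\|\Pi_\lambda^\perp u\|_{L^2}\leq\lambda^{-2j}\|\Delta^ju\|_{L^2}\lesssim\Big(\frac{Cj}{r\lambda}\Big)^{2j}|u|_r .$$
Take $j=\lfloor r\lambda/(eC)\rfloor$. If this is zero, the assertion is trivial.
\end{proof}

\section{Analytic rigidity}\label{sec-an}

Let $f$ be analytic. By Lemma \ref{lem-av}, we may choose $\eps_*$ so that $|\Phi_L-\id|_0\leq\eps_1/2$ for all $L$. Consider the analytic diffeomorphisms
$$H_L=\Phi_L^{-1},\qquad F_{L,w}=\Phi_L\circ f_w\circ H_L .$$
They satisfy
\begin{equation}\label{real}
|H_L-h|_0+|F_{L,w}-\pi_w|_0+|\Phi_{L^2}\circ H_L-\id|_0\lesssim\eta(L).
\end{equation}
Indeed, composed on the right with $\Phi_L$, the three differences become $\id-h\circ\Phi_L$, $\Phi_L\circ f_w-\pi_w\circ\Phi_L$ and $\Phi_{L^2}-\Phi_L$. Each vanishes when the averages are replaced by $h^{-1}$, so Lemma \ref{lem-av} gives \eqref{real}.

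\subsection{Holomorphic extension of the averages}

\begin{defi}
A radius $r\leq r_1$ is {\bf $L$-admissible} if $H_L$ and the maps $F_{L,\gamma}$, $\gamma\in\CS\cup\CS^{-1}$, extend to holomorphic maps $M_r\to M_{r_*}$, and $|H_L-\id|_r\leq\eps_1-1/L$.
\end{defi}

\begin{lemma}\label{lem-start}
For large $L$, the radius $L^{-3}$ is $L$-admissible.
\end{lemma}

\begin{proof}
The maps $f_\gamma\circ p$, $\gamma\in\CS\cup\CS^{-1}$, are holomorphic on a fixed neighborhood of $M$ in $\C^N$. Apply them, following a word of length at most $L$, to a point $x\in M$ and to a nearby point $z\in\C^N$. Let $\xi_j$ be the difference of the two images after $j$ letters. Then $\xi_{j+1}=B_j\xi_j+O(|\xi_j|^2)$, where each product $B_j\cdots B_i$ is the differential of some $f_w\circ p$ at a point of $M$. Thus
$$|\xi_j|\leq\Lambda|\xi_0|+C\sum_{i<j}|\xi_i|^2 .$$
By induction, $|\xi_j|\leq2\Lambda|\xi_0|$ for $j\leq L$, provided $|\xi_0|\leq c/L$. After decreasing $c$, formula \eqref{Phi} therefore extends $\Phi_L$ to a holomorphic map $M_{c/L}\to M_{r_*}$.

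By Cauchy's estimate, the second derivatives of $\Phi_L$ are $O(L^2)$ on $M_{c/(2L)}$. On $M$ it is $C^1$-close to $\id$, so its differential stays close to the identity on balls of radius $c'L^{-2}$ centered on $M$. The inverse function theorem then continues $H_L$ to some $M_{c''L^{-2}}$, with derivative $O(1)$. Hence $|H_L-\id|_{L^{-3}}\leq\eps_1/2+O(L^{-3})$. Also $f_\gamma\circ H_L$ maps $M_{L^{-3}}$ into $M_{CL^{-3}}$, where $\Phi_L$ is defined.
\end{proof}

\begin{lemma}\label{lem-step}
Let $L$ be large and let $r\geq L^{-3}$ be $L$-admissible. If $1/L\leq t\leq1/8$ and $\eta(L)^t\leq L^{-7}$, then $(1-4t)r$ is $L^2$-admissible.
\end{lemma}

\begin{proof}
Put $\delta=tr\geq L^{-4}$. By \eqref{real} and Lemma \ref{lem-tube}(i),
$$|F_{L,\gamma}-\pi_\gamma|_{r-\delta}\lesssim\eta(L)^t\leq L^{-7},\qquad\gamma\in\CS\cup\CS^{-1}.$$
The maps $\pi_\gamma$ preserve $\rho$ and the distance of $\C^N$, so these errors merely add up along a word. Since $L^2\cdot L^{-7}=o(\delta)$, induction on $|w|$ shows that for $|w|\leq L^2$,
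$$F_{L,w}:M_{r-2\delta}\to M_{r-\delta}\ \text{ is holomorphic},\qquad|F_{L,w}-\pi_w|_{r-2\delta}\lesssim|w|L^{-7}.$$
On $M$ we have
$$\psi:=\Phi_{L^2}\circ H_L=p\circ\sum_w\mu_{L^2}(w)\,\pi_w^{-1}\circ H_L\circ F_{L,w}.$$
Each map $\pi_w^{-1}\circ H_L\circ F_{L,w}$ in this sum is holomorphic on $M_{r-2\delta}$ and within $2\eps_1$ of $\id$ there. So $\psi$ extends to a holomorphic map $M_{r-2\delta}\to M_{r_*}$. By \eqref{real} and Lemma \ref{lem-tube}(i) again, $|\psi-\id|_{r-3\delta}\lesssim L^{-7}$. By Lemma \ref{lem-tube}(ii), $|\psi^{-1}-\id|_{r-4\delta}\lesssim L^{-7}$. It follows that
$$H_{L^2}=H_L\circ\psi^{-1},\qquad F_{L^2,\gamma}=\psi\circ F_{L,\gamma}\circ\psi^{-1}$$
extend to holomorphic maps $M_{r-4\delta}\to M_{r_*}$. Finally,
\[
|H_{L^2}-\id|_{r-4\delta}\leq\eps_1-L^{-1}+O(L^{-7})\leq\eps_1-L^{-2}.\qedhere
\]
\end{proof}

\subsection{Convergence on a fixed tube}

\begin{proof}[Proof of Theorem \ref{thm-reg}, analytic case]
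For large $m$ put
$$L_m=2^{2^m},\qquad t_m=\max\Big\{2^{-m},\ \frac{7\log L_m}{|\log\eta(L_m)|}\Big\}.$$
We know that $h$ is smooth. By \eqref{rate}, $\eta(L)$ decays faster than every power of $L$, so $t_m\to0$. Fix a large $m_0$ and define
$$r_{m_0}=L_{m_0}^{-3},\qquad r_{m+1}=(1-4t_m)r_m\geq r_m/2 .$$
Then $r_m\geq L_m^{-3}$, and Lemmas \ref{lem-start} and \ref{lem-step} show that $r_m$ is $L_m$-admissible for all $m\geq m_0$.

The crude bound $r_m\gtrsim2^{-m}$ now improves itself. The field $v_m=(H_{L_m}-\id)^\top$ is holomorphic and $O(1)$ on $M_{r_m}$, and $|v-v_m|_0\lesssim\eta(L_m)\lesssim1/L_m$ by \eqref{real}. Applying Lemma \ref{lem-tube}(iii) to $v_{2m}$, we obtain
$$\|\Pi^\perp_{L_m^a}v\|_{L^2}\lesssim\frac1{L_{2m}}+\exp(-c\,4^{-m}L_m^a)\lesssim2^{-4^m}.$$
By \eqref{eta}, $|\log\eta(L_m)|\gtrsim4^m$ for large $m$, and so $t_m\lesssim2^{-m}$. Thus $\sum t_m<\infty$, and $r_m$ decreases to a limit $r_\infty>0$.

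The maps $H_{L_m}$ are holomorphic and uniformly bounded on $M_{r_\infty}$, and they converge to $h$ on $M$. By Montel's theorem, $h$ is analytic.
\end{proof}

This completes the proofs of Theorems \ref{thm-global} and \ref{thm-main}.

\section{Rigidity under vanishing first cohomology}\label{sec-coh}

By Theorem \ref{thm-global}, it suffices to construct a $C^1$ conjugacy. We use the standard Newton iteration with truncation, as in \cite{Mos} and \cite[Section 5]{SZ}, but we need neither higher norms nor complex domains. In this section the constants depend only on $(M,g)$, $\pi$ and the presentation of $G$.

\begin{proof}[Proof of Theorem \ref{thm-coh}]
We have $\Ker\square=\Ker d_1\cap(\IM d_0)^\perp=0$. So $\square^{-1}$ is defined on $E^k_{\lambda_j}$, with norm at most $\sigma^{-1}(1+\lambda_j)^\tau$. Fix an integer $s\geq\tau+n+1$ and let $R=22s$. Write $f_w\circ\pi_w^{-1}=\id+e_w$, and suppose that for some small $\eps$,
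\begin{equation}\label{ind}
\|e_\gamma\|_{C^0}\leq\eps,\qquad\|e_\gamma\|_{C^R}\leq\eps^{-1},\qquad\gamma\in\CS .
\end{equation}
Then $\|e_\gamma\|_{C^1}\lesssim\eps^{7/8}$ by \eqref{interpol}.

We use two consequences of Taylor's formula, with errors in $C^0$. The first holds for self-maps $\id+e$ and $\id+e'$ of $M$, and the second for any small $e:M\to\R^N$:
\begin{equation}\label{taylor}
\begin{aligned}
(\id+e)\circ(\id+e')&=\id+e+e'+O(\|e\|_{C^1}\|e'\|_{C^0}),\\
p\circ(\id+e)&=\id+e^\top+O(\|e\|_{C^0}^2).
\end{aligned}
\end{equation}
For words of bounded length they give $e_{ww'}=e_w+(\pi_w)_*e_{w'}+O(\eps^{15/8})$ and $e_w=e_w^\top+O(\eps^2)$. Since $e_w=0$ when $w$ is trivial in $G$, the tuple $u=(e_\gamma^\top)_{\gamma\in\CS}$ satisfies $\|d_1u\|_{C^0}\lesssim\eps^{15/8}$.

Define $\lambda$ by $\lambda^s=\eps^{-1/8}$, and let $y=d_0^*\square^{-1}\Pi_\lambda u$. As $\square$ commutes with $d_1^*d_1$,
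$$u-d_0y=\Pi_\lambda^\perp u+\square^{-1}\Pi_\lambda d_1^*d_1u .$$
By \eqref{sobolev},
\begin{gather*}
\|y\|_{C^1}\lesssim\lambda^s\eps=\eps^{7/8},\qquad\|y\|_{C^R}\lesssim\lambda^s\eps^{-1}=\eps^{-9/8},\\
\|u-d_0y\|_{C^0}\lesssim\lambda^s(\lambda^{-R}\eps^{-1}+\eps^{15/8})\lesssim\eps^{13/8}.
\end{gather*}
Let $\phi=p\circ(\id+y)$. For the action $\phi^{-1}\circ f_w\circ\phi$, the map $\id+e_\gamma$ is replaced by
$$\id+\tilde e_\gamma=\phi^{-1}\circ(\id+e_\gamma)\circ(\pi_\gamma)_*\phi .$$
By \eqref{taylor}, $\tilde e_\gamma=(u-d_0y)_\gamma+O(\eps^{14/8})=O(\eps^{13/8})$ in $C^0$. By \eqref{tame}, $\|\tilde e_\gamma\|_{C^R}\lesssim\eps^{-9/8}$. So the new action satisfies \eqref{ind} with $\eps^{3/2}$ in place of $\eps$.

Iterating, we obtain diffeomorphisms $\phi_m$ with $\sum_m\|\phi_m-\id\|_{C^1}\lesssim\eps^{7/8}$. The maps $\chi_0=\id$, $\chi_{m+1}=\phi_m^{-1}\circ\chi_m$ satisfy
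$$\|\chi_{m+1}-\chi_m\|_{C^1}\lesssim\|\phi_m-\id\|_{C^1}(1+\|\chi_m\|_{C^1}).$$
So they converge in $C^1$ to a map $\chi$ close to $\id$, which is a diffeomorphism. Since $\chi_m\circ f_\gamma\circ\chi_m^{-1}\to\pi_\gamma$ uniformly, $\chi^{-1}$ is a $C^1$ conjugacy.
\end{proof}

\appendix

\section{Standard inequalities}

The first two statements are classical; see \cite[Appendix A]{Hor}. For integers $0\leq i<j<R$,
\begin{equation}\label{interpol}
\|u\|_{C^j}\lesssim_R\|u\|_{C^i}^{\frac{R-j}{R-i}}\|u\|_{C^R}^{\frac{j-i}{R-i}}.
\end{equation}
For maps $\phi,\psi$ in a $C^1$-bounded set, and for a diffeomorphism $\chi$ that is $C^1$-close to $\id$,
\begin{equation}\label{tame}
\|\phi\circ\psi\|_{C^R}\lesssim_R1+\|\phi\|_{C^R}+\|\psi\|_{C^R},\qquad\|\chi^{-1}\|_{C^R}\lesssim_R1+\|\chi\|_{C^R}.
\end{equation}
For a vector field put $\|u\|_{H^R}=\|(1+|\Delta|^{1/2})^Ru\|_{L^2}$. Elliptic regularity and the Sobolev embedding \cite[Chapter 1]{Gil} give
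\begin{equation}\label{sobolev}
\|u\|_{H^R}\lesssim_R\|u\|_{C^R}\lesssim_R\|u\|_{H^{R+n}} .
\end{equation}

\end{document}
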